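\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[On irregular sets and growth in homology]{On irregular sets of smooth maps with exponential growth in homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two sources of topological entropy have been studied side by side since the 1970s. One is the possibility of gluing orbits, expressed by the shadowing and specification properties \cite{Bow}. The other is the action on homology. For a continuous self-map $f$ of a closed manifold, let $\spr(f)$ be the spectral radius of the induced map on real homology. Shub \cite{Shub} conjectured that $\htop(f)\ge\log\spr(f)$ when $f$ is $C^1$. This bound was established for the first homology group by Manning \cite{Man}, for the top one by Misiurewicz and Przytycki \cite{MP}, and in all degrees for $C^\infty$ maps by Yomdin \cite{Yom}. For $C^1$ maps it was recently disproved \cite{OAI}.

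Gluing produces much more than entropy. Given a continuous function $\Phi$, the \emph{$\Phi$-irregular set} $I_\Phi(f)$ consists of the points $x$ at which the averages $\frac1n\sum_{i<n}\Phi(f^ix)$ diverge, and the \emph{irregular set} is
$$
I(f)=\bigcup_{\Phi}I_\Phi(f).
$$
No invariant measure charges these sets. Nevertheless they have full entropy for horseshoes \cite{BS} and, when nonempty, for maps with almost specification \cite{Thom}. Dong, Oprocha and Tian \cite{DOT} proved that $I(f)$ has full entropy under shadowing alone. Fory\'s-Krawiec, Kupka, Oprocha and Tian \cite{FKOT} refined this to single functions and chain recurrent classes, and obtained a variational formula for approximate level sets of the averages.

Which hypothesis can replace shadowing in such results? For surface diffeomorphisms smoothness is enough, because entropy is approximated by horseshoes \cite{Kat}. In higher dimension Herman \cite{Her} found a minimal analytic diffeomorphism of positive entropy. Recently Lin and Tian \cite{LT} constructed, on every closed manifold of dimension at least three, a $C^\infty$ diffeomorphism whose ergodic measures are one measure of positive entropy and Dirac masses at fixed points. This refutes Katok's conjecture that all intermediate values are entropies of ergodic measures. The entropy in their examples is fragile, however: the maps are isotopic to the identity and are $C^\infty$ limits of diffeomorphisms with zero entropy.

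Homology is therefore a natural remaining candidate. The entropy it forces survives every smooth deformation, and in simple cases it comes with a substitute for shadowing. For instance, if $f$ multiplies a nonzero class in $H^1(M;\Z)$ by an integer $k\ge2$, then $f$ factors onto multiplication by $k$ on the circle (cf.\ \cite{Fr}), so it has irregular points and uncountably many ergodic measures. One may thus expect a strong form of Yomdin's theorem. In it, $\spr(f)>1$ would force an irregular set of entropy at least $\log\spr(f)$, or ergodic measures of all smaller entropies, or at the very least a second invariant measure.

We show that all three statements are false. There is a $C^\infty$ self-map of a closed manifold with $\spr(f)=4$ which is uniquely ergodic, so that every Birkhoff average converges at every point. It can be chosen with entropy exactly $\log4$, the least value possible in its homotopy class. The map is not invertible, and we make no claim about diffeomorphisms.

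The proof borrows several ideas. A nonnegative drift vanishing on a prescribed set is the main device of \cite{LT}. Slowing down an irrational flow at one point goes back to Stepanoff, see \cite{Ox}. Our starting model is a north--south map of large degree, as in the non-smooth examples of \cite{Shub,Pugh}. Clocks and registers which store tiny signals for later use appear in \cite{OAI}. There the signals are computed directly from the initial point, which Yomdin's theorem rules out in class $C^\infty$. Here they are computed by a horseshoe. The new difficulty is that this horseshoe must carry all the growth in homology while contributing only one invariant measure.

Section~\ref{sec:prelim} collects the facts we need. In Section~\ref{sec:main} we state the main result (Theorem~\ref{thm:main}) and reduce it to the existence of a uniquely ergodic set containing a suitable homotopy (Theorem~\ref{thm:set}). We then describe the model (Lemma~\ref{lem:model}) and construct the set. The consequences for irregular sets, level sets and intermediate entropies are given at the end (Corollaries~\ref{cor:irr} and~\ref{cor:int}).

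\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions and definitions}

A continuous map $f$ of a compact metric space has the \emph{shadowing property} if for each $\eps>0$ there is $\delta>0$ such that every sequence with $d(fx_n,x_{n+1})<\delta$ stays $\eps$-close to some orbit. The \emph{level set} $R_\Phi(a)$ is the set of points at which the averages of $\Phi$ converge to $a$. The entropy of a non-compact set is meant in the sense of Bowen.

We write $\T=\R/\Z$, and \emph{smooth} means $C^\infty$. We use the following standard facts \cite{Lee}. Every closed subset of a manifold is the zero set of a bounded nonnegative smooth function. Smooth vector-valued functions extend from closed submanifolds. Continuous maps and homotopies can be smoothed, relative to a closed set on which they are already smooth.

Throughout, $b\colon\R\to[0,1]$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. We put $\omega(u)=b(u+1)-b(u)$. This function is supported in $(-1,1)$, and $\sum_{n\in\Z}\omega(u+n)=1$.

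\subsection{Measures and entropy}

A system is \emph{uniquely ergodic} if it has exactly one invariant probability measure. In that case all Birkhoff averages of continuous functions converge uniformly, and the topological entropy equals the entropy of this measure \cite{Wal}. We need a special case of the Jewett--Krieger theorem.

\begin{thm}[\cite{Kr}]\label{thm:JK}
For each $h_0\in(0,\infty)$ there is a uniquely ergodic subshift $Z$ over a finite alphabet whose measure is isomorphic to a Bernoulli shift of entropy $h_0$.
\end{thm}

By subadditivity, such a subshift has at least $e^{h_0\ell}$ words of each length $\ell$.

\begin{lem}\label{lem:susp}
Let $(\hat Z,\phi)$ be the suspension flow over this subshift with constant irrational roof $\rho$. Then $\phi^1$ is uniquely ergodic and has entropy $h_0/\rho$.
\end{lem}

\begin{proof}
The flow has a unique invariant measure $\mu$, of entropy $h_0/\rho$. Since the base is weakly mixing, the eigenfrequencies of the flow are the multiples of $1/\rho$, so $\mu$ is ergodic for $\phi^1$. If $\mu'$ is $\phi^1$-invariant, then $\int_0^1\phi^u_*\mu'\,du=\mu$. By ergodicity $\phi^u_*\mu'=\mu$ for almost every $u$, hence $\mu'=\mu$.
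\end{proof}

\subsection{Homology and maps into the sphere}

\begin{thm}[\cite{Yom}]\label{thm:Y}
Every smooth self-map $f$ of a closed manifold satisfies $\htop(f)\ge\log\spr(f)$.
\end{thm}

We regard $S^3$ as the group of unit quaternions. The degree of maps $S^3\to S^3$ is additive under pointwise multiplication, and $\pi_4(S^3)=\Z/2$ (see \cite{Hat}). For $c=(c^1,\dots,c^J)\in(\R^3)^J$ we write
$$
\gamma(c)=\exp(c^1)\cdots\exp(c^J)\in S^3.
$$

\subsection{The compactified line}

Let $\LL$ be the circle $\R\cup\{\infty\}$, with the coordinate $u=\operatorname{sign}(\tau)/\log|\tau|$ near $\infty$. In this coordinate $\partial_\tau=-u^2e^{-1/|u|}\partial_u$, so translations form a smooth flow on $\LL$. The only probability measure invariant under a nonzero translation is the Dirac mass at $\infty$.

Passing from derivatives in $\tau$ to derivatives in $u$ costs factors polynomial in $|\tau|$. More precisely, $\partial_u=-|\tau|\log^2|\tau|\,\partial_\tau$. Hence a smooth function on $\R$ whose $j$th derivative is $O(|\tau|^{-j-1/2})$ for every $j\ge0$ extends smoothly to $\LL$.

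\section{Main results}\label{sec:main}

\subsection{Unique ergodicity and growth in homology}

On $M_d=\T^2\times S^3\times\T^d$ consider the map
$$
f_0(\theta,x,z)=(\theta,x^4,0).
$$
Its eigenvalues on homology are $0$, $1$ and $4$. By Theorem~\ref{thm:Y}, every smooth map homotopic to $f_0$ has entropy at least $\log4$.

\begin{thm}\label{thm:main}
There is $d\ge1$ such that for every real $h\ge\log4$ there exists a uniquely ergodic $C^\infty$ map $f\colon M_d\to M_d$ which is homotopic to $f_0$ and has $\htop(f)=h$.
\end{thm}

We derive this from the next statement, in which only one family of orbits has to be controlled.

\begin{thm}\label{thm:set}
There is $d\ge1$ such that for every real $h\ge\log4$ there exist a smooth self-map $F$ of $N=S^3\times\R^d$ and a compact set $K$ with $F(K)\subset K$, having the following properties.
\begin{enumerate}[\upshape(i)]
\item The map $F|_K$ is uniquely ergodic and has entropy $h$.
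\item There are a smooth embedding $\sigma\colon S^3\to N$ which is a homotopy equivalence, a smooth map $g\colon S^3\to S^3$ of degree $4$, and a smooth homotopy $\Sigma_s\colon S^3\to N$ with values in $K$, such that
$$
\Sigma_0=\sigma\circ g,\qquad \Sigma_1=F\circ\sigma.
$$
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $S=\sigma(S^3)$. This submanifold is a strong deformation retract of $N$. So there are a smooth map $\varpi\colon N\to S^3$ with $\varpi\circ\sigma=\mathrm{id}$ and a smooth homotopy $\Pi_u$ from $\sigma\circ\varpi$ to the identity which fixes $S$ pointwise. Follow first $\Sigma_s\circ\varpi$ and then $F\circ\Pi_u$. This gives a smooth path $(F_u)_{u\in[0,1]}$, which we take stationary near its ends, such that
\begin{equation}\label{eq:path}
F_0=\sigma\circ g\circ\varpi\text{ has image in }S,\qquad F_u(S)\subset K\text{ for all }u,\qquad F_1=F.
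\end{equation}

Choose smooth maps $\R^d\to\T^d$ and $\T^d\to\R^d$ whose composition is the identity on a large ball. Composing with them on both sides, we may regard $S$ and $K$ as subsets of $S^3\times\T^d$ and the $F_u$ as self-maps of $S^3\times\T^d$. This changes neither \eqref{eq:path} nor $F|_K$, and $F_0$ becomes homotopic to $(x,z)\mapsto(x^4,0)$.

Define a smooth loop of maps $F^{\theta_1}$, $\theta_1\in\T$, as follows. It runs through the path backwards on $[0.4,0.49]$, equals $F_0$ on $[0.49,0.5]$, runs through the path forwards on $[0.5,0.51]$, and equals $F$ elsewhere. This loop is contractible.

Fix an irrational $\alpha\in(0,1)$. Let $v\colon\T^2\to[0,\frac1{100}]$ be smooth, vanish only at the origin, satisfy $v(\theta)\le|\theta|^2$, and equal $\frac1{100}$ for $|\theta|\ge\frac15$. Let $\zeta\colon\T^2\to[0,1]$ be smooth and supported in $|\theta|<\frac15$, with $\zeta(0)=1$. Let $\psi\colon S^3\times\T^d\to[0,\frac1{100}]$ be smooth with zero set $K$. For $\theta\in\T^2$ and $z\in S^3\times\T^d$ put
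$$
V(\theta,z)=v(\theta)+\zeta(\theta)\psi(z),\qquad
f(\theta,z)=\big(\theta+V(\theta,z)(1,\alpha),\,F^{\theta_1}(z)\big).
$$
The map $f$ is smooth and homotopic to $f_0$.

We claim that the averages of $V$ tend to $0$ along every orbit. The point $\theta$ moves along a line of slope $\alpha$, and the sum of $V$ along the orbit is the increase of the lifted coordinate $\theta_1$. If this coordinate stays bounded, there is nothing to prove.

Otherwise $\theta_1$ crosses $[0.4,0.51]$ infinitely often, with steps of exactly $\frac1{100}$. In each crossing some step starts with $\theta_1\in[0.49,0.5)$, and by \eqref{eq:path} it ends with $z\in S$. The next step starts with $\theta_1\in[0.5,0.51)$ and ends with $z\in K$. From then on $F$ is applied, so $z$ stays in $K$ until the following crossing. Therefore $V=v$ along the orbit after the first complete crossing.

The line meets the circle $\theta_1=0$ at points forming an orbit of the rotation by $\alpha$. Consider such a point, at distance $\delta\le\frac1{10}$ from the origin. On the part of the line just before it, where $\theta_1=-u$, we have
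$$
v\le\min\big\{\tfrac1{100},\,5\max(u,\delta)^2\big\}.
$$
So one step decreases $u$ by at most $u/2$ when $u\ge\delta$, and by at most $5\delta^2$ when $u\le\delta$. Hence $\delta>0$, and the orbit needs at least $1/(10\delta)$ steps to get past. The function $1/\delta$ is not integrable on the circle. By equidistribution, the time needed for $n$ laps grows faster than linearly in $n$. This proves the claim.

It follows that $\int V\,d\mu=0$ for every invariant measure $\mu$. Thus $\mu$ is carried by $\{V=0\}=\{0\}\times K$, where $f$ acts as $F$. Now (i) completes the proof.
\end{proof}

\subsection{A north--south model}

Let $Q=\R\times\T\times\T$, with points $q=(\nu,\beta,t)$, and put
$$
G(\nu,\beta,t)=(\nu-1,4\beta,t),\qquad \Gamma(\nu,\beta,t)=(\nu,\beta,4t).
$$
We call a map on $Q$ \emph{localized} if it equals $1\in S^3$, or $0$ in a vector space, outside a compact subset of $\R\times(\T\setminus\{0\})^2\cong\R^3$. In a family of localized maps the compact set is required to be the same for all members. Localized maps into $S^3$ have a degree, which is multiplied by $4$ under composition with $G$ or $\Gamma$.

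The lemma below says that $G$ can be imitated on $S^3$ by the fourth power map together with a bounded control. It also connects $G$ with $\Gamma$.

\begin{lem}\label{lem:model}
There are $J\ge1$, smooth localized maps $\pi\colon Q\to S^3$ of degree one and $c\colon Q\to\R^{3J}$, and a smooth family $(\pi_s,c_s)_{s\in[0,1]}$ of pairs of localized maps, such that
\begin{equation}\label{eq:model}
\pi_s\circ G=\pi_s^4\,\gamma(c_s),\qquad
(\pi_s,c_s)=\begin{cases}(\pi,c)\circ\Gamma&\text{for }s\le\frac14,\\ (\pi,c)\circ G&\text{for }s\ge\frac34.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The space of smooth localized maps into $S^3$ has the weak homotopy type of $\Omega^3S^3$. Its components are labelled by the degree, and the component of the constant map has fundamental group $\pi_4(S^3)=\Z/2$. Composition on the right with a map of degree $2$ multiplies elements of this group by $2$, so it kills them.

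For a localized map $u$, the map $u^{-4}\cdot(u\circ G)$ has degree zero. Call a path from the constant map to it a \emph{filling} of $u$. Choose any $\pi$ of degree one and a filling $\mathcal N$ of $\pi$. The maps
$$
G_1(\nu,\beta,t)=(\nu-\tfrac12,2\beta,t),\qquad \Gamma_1(\nu,\beta,t)=(\nu,\beta,2t)
$$
have degree $2$, commute, and satisfy $G_1^2=G$ and $\Gamma_1^2=\Gamma$. Composing a filling of $u$ with either of them gives a filling of the corresponding composition of $u$.

Choose a path $u_s$ from $\pi\circ\Gamma_1$ to $\pi\circ G_1$. The obstruction to joining $\mathcal N\circ\Gamma_1$ to $\mathcal N\circ G_1$ through fillings of the maps $u_s$ is an element of $\pi_4(S^3)$. It disappears when everything is composed with $\Gamma_1$ or with $G_1$. Let $\pi_s$ be the concatenation of the paths
$$
u_s\circ\Gamma_1\text{ from }\pi\circ\Gamma\text{ to }\pi\circ G_1\Gamma_1,\qquad
u_s\circ G_1\text{ from }\pi\circ G_1\Gamma_1\text{ to }\pi\circ G.
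$$
We obtain fillings $(\mathcal N_{s,u})_{u\in[0,1]}$ of $\pi_s$ which join $\mathcal N\circ\Gamma$ to $\mathcal N\circ G$. We may take the family smooth, and stationary for $s\le\frac14$ and for $s\ge\frac34$. For large $J$ put
$$
c_s^j=\log\big(\mathcal N_{s,(j-1)/J}^{-1}\,\mathcal N_{s,j/J}\big),\qquad j=1,\dots,J,
$$
and define $c$ from $\mathcal N$ by the same formula. Then \eqref{eq:model} holds.
\end{proof}

We fix these maps, and a number $A>3$ such that all of them are supported in $|\nu|<A-3$.

\subsection{A uniquely ergodic set containing an essential sphere}

The idea of the construction is as follows. The sphere coordinate of an orbit will be $\pi_s(G^nq)$. It equals $1$ at all but boundedly many times, although as a function of the initial point its degree grows like $4^n$. The controls $c_s(G^nq)$ depend on $4^n\beta$, and a horseshoe will compute this angle in advance. We take for $\beta$ a staircase function of the horseshoe coordinate, which increases only along words made of long blocks of a uniquely ergodic subshift $Z$. An orbit which spells another word has nothing left to compute, and it is sent to a fixed orbit of $Z$. Finally, the map $g$ multiplies the angle $t$, which the horseshoe does not read. This is why the same words can be used along the whole homotopy $\Sigma_s$.

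\begin{proof}[Proof of Theorem~\ref{thm:set}]
Fix $h\ge\log4$.

\medskip
\noindent\textbf{Step 1. The horseshoe and the staircases.}
Put $\rho=10\sqrt2$, and let $Z$ be given by Theorem~\ref{thm:JK} for $h_0=\rho h$. Adding unused symbols, we assume that its alphabet has at least $4^{\rho+2}$ elements. For the symbols $a$ choose disjoint closed intervals $I_a\subset(\frac14,\frac34)$, and let $L_a$ be the increasing affine map with $L_a(I_a)=[0,1]$. For a word $\ba=a_1\dots a_\ell$ put $L_\ba=L_{a_\ell}\circ\dots\circ L_{a_1}$ and $I_\ba=L_\ba^{-1}[0,1]$.

Take a diffeomorphism of $S^2$ which, in a chart containing $[0,1]^2$, acts on each strip $I_a\times[0,1]$ by $(\xi,\xi')\mapsto(L_a\xi,L_a^{-1}\xi')$. Embed its suspension with roof $\rho$ in $\R^7$, and extend the suspension flow to a compactly supported flow $\phi$ on $\R^7$. Orbits staying in the strips are coded by the full shift, so $\phi$ has an invariant copy $\hat Z$ of the suspension of $Z$. By Lemma~\ref{lem:susp}, the map $\phi^1|_{\hat Z}$ is uniquely ergodic with entropy $h$. Let $\iota(\xi)\in\R^7$ be the point $(\xi,0)$ of the square. Let $\Xi$ be a compactly supported smooth function on $\R^7$ which equals the first coordinate on the square.

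For $\ell\ge2$ put $n(\ell)=\lceil\rho\ell\rceil+1$. Choose a set $W_\ell$ of exactly $4^{n(\ell)}$ words of length $\ell$, each consisting of a word of $Z$ followed by one arbitrary symbol. This is possible because $h\ge\log4$, so that at least $4^{\rho(\ell-1)}4^{\rho+2}$ such words exist. Let $e_\ell\colon\R\to[0,1]$ be smooth, equal to $1$ outside the intervals $I_\ba$ and to $0$ on the intervals $L_\ba^{-1}[\frac14,\frac34]$, where $\ba\in W_\ell$.

Let $(\ell_k)_{k\ge1}$ be a nondecreasing sequence with $2\le\ell_k\le k+1$ and $\ell_k\to\infty$. In Step~3 we will require it to grow slowly. Put
$$
\tau_k=\rho(\ell_1+\dots+\ell_k),\qquad n_k=n(\ell_1)+\dots+n(\ell_k),
$$
with $\tau_0=n_0=0$. Then
\begin{equation}\label{eq:lead}
\tau_k+k\le n_k=O(k^2),\qquad \tau_{k+1}-\tau_k>20.
\end{equation}
The set $\mathcal W_k=W_{\ell_1}\cdots W_{\ell_k}$ consists of $4^{n_k}$ words. Let $C_k$ be the union of the corresponding intervals, and let $C_0=[0,1]$. For $\xi\in I_\ba$ with $\ba\in\mathcal W_k$ we write
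$$
\xi_k=L_\ba\xi=\Xi(\phi^{\tau_k}\iota(\xi)),\qquad \xi_0=\xi.
$$

For a set $W$ of words of equal length define the staircase
$$
B_W=\frac1{|W|}\sum_{\ba\in W}b\circ L_\ba.
$$
Like $b$, it equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$. Define a partition of unity on $\R$ by
$$
\lambda_0(\nu)=1-b(\nu-n_1-A),\qquad \lambda_k(\nu)=b(\nu-n_k-A)-b(\nu-n_{k+1}-A)\quad(k\ge1),
$$
and put
$$
B(\nu,\xi)=\sum_{k\ge0}\lambda_k(\nu)B_{\mathcal W_{k+1}}(\xi).
$$

Let $k\ge1$ and $\nu\in\supp\lambda_k\subset(n_k+A,n_{k+1}+A+1)$. Only $\mathcal W_k$, $\mathcal W_{k+1}$ and $\mathcal W_{k+2}$ occur in this sum, and therefore
$$
4^{n_k}B(\nu,\xi)=\sum_{\ba\in\mathcal W_k}P_k(\nu-n_k,L_\ba\xi).
$$
Here $P_k(\nu',\cdot)$ is the convex combination of $b$, $B_{W_{\ell_{k+1}}}$ and $B_{W_{\ell_{k+1}}W_{\ell_{k+2}}}$ in which the first weight is $1-b(\nu'-A)$ and the last is $b(\nu'-n(\ell_{k+1})-A)$. So $P_k$ depends only on $\ell_{k+1}$ and $\ell_{k+2}$, and it takes the value $0$ or $1$ when its second argument is outside $(\frac14,\frac34)$. Consequently, modulo $1$,
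\begin{equation}\label{eq:local}
4^{n_k}B(\nu,\xi)\equiv\begin{cases}P_k(\nu-n_k,\xi_k)&\text{if }\xi\in C_k,\\0&\text{if }\xi\notin C_k.\end{cases}
\end{equation}

\medskip
\noindent\textbf{Step 2. Parameters and controls.}
Write $p=(p_1,p_2)\in S^3\subset\mathbb C^2$, with $p_2=u_1+iu_2$, and put $t(p)=\frac1{2\pi}\arg p_1$. For $j=1,2,3$ let $U_j=\{p:|u_1|,|u_2|\le j/6\}$. On $U_3$ we have $p_1\ne0$. Choose smooth maps
$$
\bar\nu\colon S^3\to[-A,\infty]\subset\LL,\qquad \xi,\kappa\colon S^3\to[0,1],
$$
which depend only on $p_2$, are constant outside $U_3$, and satisfy the following conditions.
\begin{itemize}
\item On $U_2$ the map $\bar\nu$ depends only on $u_1$. It equals $-A$ for $u_1\le-\frac16$ and $\infty$ for $u_1\ge\frac16$, and maps $(-\frac16,\frac16)$ diffeomorphically onto $(-A,\infty)$.
\item On $U_2$ the map $\xi$ depends in the same way on $u_2$, passing from $0$ to $1$.
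\item $\kappa=1$ on $U_1$ and $\kappa=0$ outside $U_2$.
\end{itemize}
Let $g\colon S^3\to S^3$ be a smooth map which equals $(|p_1|e^{4i\arg p_1},p_2)$ on $U_3$ and sends the complement of $U_3$ into itself. It has degree $4$, and it preserves $\bar\nu$, $\xi$ and $\kappa$.

Call $p$ \emph{active} if it lies in the interior of $U_1$. Put
$$
q(p)=\big(\bar\nu(p),B(\bar\nu(p),\xi(p)),t(p)\big)\in Q
$$
for active $p$, and $q(p)=(0,0,0)$ otherwise. Then $q\circ g=\Gamma\circ q$. If $u$ is any of the maps in Lemma~\ref{lem:model} and $n\ge0$, then $u\circ G^n\circ q$ is trivial near the boundary of $U_1$, so it is smooth on $S^3$. The map $\pi\circ q$ has degree $\pm1$, as one sees by deforming $B(\nu,\xi)$ linearly to $\xi$.

Choose smooth functions $\chi_1,\dots,\chi_I\colon\R\to[0,1]$ with sum $1$ on $[-A+2,A-2]$, each supported in an interval of length $\frac14$. Choose smooth $\tilde\chi_i\colon\R\to[0,1]$, equal to $1$ on $\supp\chi_i$ and supported in an interval of length $\frac12$ inside $(-A,A)$. For $q=(\nu,\beta,t)$ define vectors $D=(D_i)$ and $D^*=(D_i^*)$ in $\R^{3JI}$ by
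$$
D_i(s,q)=\sum_{n\ge0}\chi_i(\nu-s-n)\,c_s(G^nq),\qquad
D_i^*(s,q)=\sum_{n\ge0}\chi_i(\nu-s-n)\,c(G^nq).
$$
Each sum has at most one nonzero term. The vector $D$ lists all the controls which $q$ will need. It vanishes when $\beta=0$, and
\begin{equation}\label{eq:shift}
D(s,q)=D(s,G^nq)\qquad\text{if }\nu>n+A.
\end{equation}

The parameters $s$ and $p$ will be recorded in a clock reading and in the label
$$
m_s(p)=\big(b(6s)\,b(6-6s)\,p,\ \ (1-b(s))\,g(p)+b(s)\,p\big)\in\R^4\times\R^4.
$$
We need a smooth function $E$, of period $1$ in its first variable, such that
\begin{equation}\label{eq:E}
E\big(s,\nu,\beta,m_s(p)\big)=D\big(s,(\nu,\beta,t(p))\big)\qquad\text{for }s\in[0,1],\ \nu>A,\ p\in U_1.
\end{equation}
Let $\eta$ be smooth and $1$-periodic, equal to $1$ on $[\frac14,\frac34]$ and to $0$ on $[-\frac18,\frac18]$. Let $\kappa'$ be smooth on $\R^4$, compactly supported in $\{p_1\ne0\}$ and equal to $1$ on $U_1$. Denote by $\{\tau\}$ the fractional part of $\tau$, and by $\langle\tau\rangle$ the difference between $\tau$ and the nearest integer. Put
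\begin{align*}
E(\tau,\nu,\beta,m^1,m^2)={}&\eta(\tau)\,\kappa'(m^1)\,D\big(\{\tau\},(\nu,\beta,t(m^1))\big)\\
&+(1-\eta(\tau))\,\kappa'(m^2)\,D^*\big(\langle\tau\rangle,(\nu,\beta,t(m^2))\big).
\end{align*}
To check \eqref{eq:E}, write $q=(\nu,\beta,t(p))$. Where $\eta(s)\ne0$ we have $m^1=p$. For $s<\frac14$ we have $m^2=g(p)$, and $D^*(s,\Gamma q)=D(s,q)$ by \eqref{eq:model}. For $s>\frac34$ we have $m^2=p$, and $D^*(s-1,q)=D(s,q)$ by \eqref{eq:model}, because $c(q)=0$.

\medskip
\noindent\textbf{Step 3. The map.}
We first define $F$ on the manifold of points
$$
(x,\tau,\nu,y,r,m,w)\in S^3\times\LL\times\LL\times\R^7\times\T\times\R^9\times\R^{3JI}.
$$
Here $\tau$ is a clock, $\nu$ a countdown, $y$ the horseshoe coordinate, and $r$ a timer which resets $y$. The register $m=(m^1,m^2,m^3)\in\R^4\times\R^4\times\R$ holds the label and a flag $m^3$ for bad words. The register $w=(w_i)$ holds the controls.

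The registers are stored with small weights. Take smooth functions $a_1,a_2\colon\R\to(0,1]$ such that $a_1(\tau)=1$ for $\tau\le1$ and $a_1(\tau)=1/\tau$ for $\tau\ge2$, while $a_2(\nu)=1$ for $\nu\le A$ and $a_2(\nu)=e^{-\sqrt\nu}$ for large $\nu$. The ratios $a_1(\tau+1)/a_1(\tau)$ and $a_2(\nu-1)/a_2(\nu)$ extend smoothly to $\LL$. For finite $\tau$ write
$$
\hat m=m/a_1(\tau),\qquad \Xi_k=\Xi(\phi^{\tau_k-\tau}y),\qquad \eps_k=e^{-(k+1)^{1/4}}.
$$
Define, for $k\ge0$ and $k\ge1$ respectively,
\begin{align*}
\mathcal C_k={}&a_1(\tau+1)\,\eps_k\,\omega(\tau-\tau_k-2)\,e_{\ell_{k+1}}(\Xi_k),\\
\mathcal S_k={}&a_2(\nu-1)\,\omega(\tau-\tau_k)\,\lambda_k(\nu+\tau)\,\big(1-b(\hat m^3/\eps_k)\big)\\
&\quad\times E\big(\tau,\ \nu+\tau-n_k,\ P_k(\nu+\tau-n_k,\Xi_k),\ \hat m^1,\hat m^2\big).
\end{align*}
Both are set to $0$ when $\tau=\infty$, and $\mathcal S_k$ also when $\nu=\infty$. The term $\mathcal C_k$ checks the $(k+1)$st block of the itinerary, and $\mathcal S_k$ writes down controls.

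Let $\mathcal G\subset\R^7\times\LL$ be the closure of the set
$$
(\hat Z\times\LL)\cup\bigcup_{k\ge0}\big\{(\phi^\tau\iota(\xi),\tau):\xi\in C_k,\ 0\le\tau\le\tau_k+4\big\},
$$
and let $\psi\colon\R^7\times\LL\to[0,\frac1{100}]$ be smooth with zero set $\mathcal G$. Let $v\colon\T\to[0,\frac1{100}]$ be smooth, vanish only at $0$, equal $\frac1{100}$ on $[\frac14,\frac34]$, and satisfy $|v'|<1$. Let $\zeta\colon\T\to[0,1]$ be smooth and supported in $(-\frac14,\frac14)$, with $\zeta(0)=1$. Fix $y_*\in\hat Z$. For $r\in[0,1)$ put $u=100r-50$ and $\vartheta=b(u+1)(1-b(u-1))$. The map $F$ is given by
\begin{align*}
x'&=x^4\,\gamma\Big(\sum_i\tilde\chi_i(\nu)w_i\Big),\\
\tau'&=\tau+1,\qquad \nu'=\nu-1,\\
y'&=(1-\vartheta)\,\phi^1(y)+\vartheta\,\phi^{u+1}(y_*),\\
r'&=r+v(r)+\zeta(r)\psi(y,\tau),\\
m'&=\frac{a_1(\tau+1)}{a_1(\tau)}\,m+\Big(0,0,\sum_{k\ge0}\mathcal C_k\Big),\\
w_i'&=\frac{a_2(\nu-1)}{a_2(\nu)}\,(1-\tilde\chi_i(\nu))\,w_i+\sum_{k\ge1}(\mathcal S_k)_i.
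\end{align*}

It remains to check that the two series are smooth. Each of their terms is smooth. On the supports of $\mathcal C_k$ and $\mathcal S_k$ we have $|\tau-\tau_k|<3$. By \eqref{eq:lead}, on the support of $\mathcal S_k$ we also have
\begin{equation}\label{eq:early}
A+k-1<\nu=O(k^2).
\end{equation}
Consider the derivatives of order at most $j$ of $e_{\ell_{k+1}}$ and of $E(\tau,\nu,P_k(\nu,\cdot),\cdot)$, the latter for $A\le\nu\le n(\ell_{k+1})+A+1$. They are bounded by a number $M_j(\ell_{k+2})$, where the functions $M_j$ do not depend on the sequence $(\ell_k)$. We now choose this sequence to grow so slowly that, for each $j$, we have $M_j(\ell_{k+2})\le k$ for all large $k$.

The change to the coordinates of $\LL$ costs only powers of $k$. So, on any compact set, the $C^j$ norms of $\mathcal C_k$ and $\mathcal S_k$ are at most a power of $k$ times, respectively,
$$
\eps_k\qquad\text{and}\qquad e^{-\sqrt k}\eps_k^{-j}.
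$$
These bounds are summable for every $j$. Hence $F$ is smooth.

Embedding each of the three circles in a plane, we realize the factors other than $S^3$ as a closed submanifold of $\R^d$, where $d=22+3JI$ does not depend on $h$. The argument of $\gamma$ and the formulas for the remaining coordinates are vector-valued functions on this submanifold. Extending them to $\R^d$, we obtain a smooth self-map $F$ of $N=S^3\times\R^d$.

\medskip
\noindent\textbf{Step 4. The family of orbits.}
Omitting the argument $p$ of $q$, $\bar\nu$, $\xi$ and $\kappa$, define
\begin{align*}
\sigma(p)&=\Big(\pi(q),\ 0,\ \bar\nu,\ \iota(\xi),\ 0,\ (0,p,1-\kappa),\ a_2(\bar\nu)\lambda_0(\bar\nu)D^*(0,q)\Big),\\
\Sigma_s(p)&=\Big(\pi_s(q),\ s,\ \bar\nu-s,\ \phi^s\iota(\xi),\ 0,\ (m_s(p),1-\kappa),\ a_2(\bar\nu-s)\lambda_0(\bar\nu)D(s,q)\Big).
\end{align*}
The last coordinate is $0$ when $p$ is not active. Both maps are smooth, and $\Sigma_0=\sigma\circ g$. The map $\sigma$ is an embedding because one of its coordinates is $p$. It is a homotopy equivalence because $\pi\circ q$ has degree $\pm1$.

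We now follow the orbit of $\Sigma_s(p)$. After $n$ steps we have $\tau=s+n$ and $\nu=\bar\nu-\tau$. The values $(\hat m^1,\hat m^2)=m_s(p)$ do not change.

\emph{The horseshoe coordinate.} By the definition of $\mathcal G$,
\begin{equation}\label{eq:live}
\xi\in C_k\quad\Longrightarrow\quad r=0\text{ and }y=\phi^\tau\iota(\xi)\text{ as long as }\tau\le\tau_k+4.
\end{equation}
The lift of $r$ starts at $0$ and is nondecreasing. We claim that it never reaches $1$. If it reaches $\frac12$, then some step starts with $u\in[0,1)$, where $\vartheta=1$, and so ends with $y=\phi^{u+1}(y_*)$. The next step starts with $u$ larger by exactly $1$, so the two points averaged in the formula for $y'$ coincide. After that $\vartheta=0$. Thus $y$ stays in $\hat Z$ and $\psi$ vanishes. The lift of $r$ then evolves by the increasing map $r\mapsto r+v(r)$, which fixes $1$. This proves the claim.

\emph{The flag.} The term $\mathcal C_j$ acts only at the steps with $\tau_j+1<\tau<\tau_j+3$, and in total it adds between $0$ and $\eps_j$ to $\hat m^3$. If $\xi\in C_j$, then by \eqref{eq:live} it adds exactly $\eps_je_{\ell_{j+1}}(\xi_j)$. At a step with $|\tau-\tau_k|<1$ the checks with $j<k$ are complete, and the later ones have not begun. At such a step, with $k\ge1$, the following two statements hold.
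\begin{enumerate}[(a)]
\item If $\kappa=0$ or $\xi\notin C_k$, then $\hat m^3\ge\eps_k$. Indeed, in the second case $\xi\in C_j\setminus C_{j+1}$ for some $j<k$, and that check adds $\eps_j$.
\item If $p$ is active, $\xi\in C_k$ and $\xi_k\in[\frac14,\frac34]$, then $\hat m^3=0$. Indeed, $\xi_{j+1}\in[\frac14,\frac34]$ for all $j<k$, so no check has added anything.
\end{enumerate}

\emph{Writing the controls.} We claim that at every step with finite $\nu$,
\begin{equation}\label{eq:write}
\mathcal S_k=a_2(\nu-1)\,\omega(\tau-\tau_k)\,\lambda_k(\bar\nu)\,D(s,q).
\end{equation}
We may assume that $|\tau-\tau_k|<1$ and $\lambda_k(\bar\nu)\ne0$. If $p$ is not active, then $\kappa=0$ or $\xi\in\{0,1\}$. The left side then vanishes by (a), and the right side vanishes because $q=(0,0,0)$. Let $p$ be active. By \eqref{eq:shift},
$$
D(s,q)=D\big(s,(\bar\nu-n_k,\ 4^{n_k}B(\bar\nu,\xi),\ t(p))\big).
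$$
If $\xi\notin C_k$, this vanishes by \eqref{eq:local}, and the left side vanishes by (a). If $\xi\in C_k$, then $\Xi_k=\xi_k$ by \eqref{eq:live}. So the factor $E$ in $\mathcal S_k$ equals $D(s,q)$, by \eqref{eq:local} and \eqref{eq:E}. This factor is $0$ unless $\xi_k\in(\frac14,\frac34)$, and in that case $1-b(\hat m^3/\eps_k)=1$ by (b). This proves \eqref{eq:write}.

\emph{The sphere coordinate.} If $p$ is not active, we conclude that $w=0$ and $x=1$ at all times. Let $p$ be active. As long as $\nu\ge A$, all the functions $\tilde\chi_i(\nu)$ vanish, and $w/a_2(\nu)$ is a multiple of $D(s,q)$ with coefficient in $[0,1]$. By \eqref{eq:early}, all writing takes place during this period. The weights $\omega$ sum to $1$, and so do the weights $\lambda_k$. Hence $w=D(s,q)$ at the first step with $\nu<A$.

Suppose that after $n$ steps we have $\nu<A$ and
$$
w_i=\sum_{j\ge n}\chi_i(\bar\nu-s-j)\,c_s(G^jq).
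$$
If $\tilde\chi_i(\nu)\ne0$, only the term $j=n$ can be nonzero. Moreover $\tilde\chi_i=1$ on the support of $\chi_i$. Therefore $\tilde\chi_i(\nu)w_i=\chi_i(\nu)c_s(G^nq)$ for every $i$. So the next step uses the control $c_s(G^nq)$ and removes exactly the terms with $j=n$ from $w$. While $\nu\ge A$ the control used is $0$, which again equals $c_s(G^nq)$. By \eqref{eq:model} and induction,
\begin{equation}\label{eq:x}
x=\pi_s(G^nq)\qquad\text{after $n$ steps.}
\end{equation}

In particular, consider the first step from $\Sigma_0(p')=\sigma(p)$, where $p=g(p')$. No check or writing occurs in it, and \eqref{eq:live} applies with $k=0$. It leads to $x=\pi(Gq(p))$, $\tau=1$, $\nu=\bar\nu-1$, $y=\phi^1\iota(\xi)$, $r=0$, $m=(0,p,1-\kappa)$ and
$$
w_i=a_2(\bar\nu-1)\lambda_0(\bar\nu)\sum_{j\ge1}\chi_i(\bar\nu-j)\,c(G^jq(p)).
$$
By \eqref{eq:model}, this is the point $\Sigma_1(p)$. Since $g$ is onto, $F\circ\sigma=\Sigma_1$.

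\medskip
\noindent\textbf{Step 5. Invariant measures.}
Let $K$ be the closure of the union of the forward orbits of all the points $\Sigma_s(p)$. By Step~4 all coordinates are bounded on these orbits, so $K$ is compact. Clearly $F(K)\subset K$, and (ii) holds.

Let $\mu$ be an invariant measure on $K$. It is carried by $\tau=\nu=\infty$. Along our orbits $|m|\le Ca_1(\tau)$ and $|w|\le Ca_2(\nu)$, with a common constant $C$. Moreover $w=0$ when $\nu\le-A$ or $\nu=\infty$, and by \eqref{eq:x} we have $x=1$ when $|\nu|>A$ or $\nu=\infty$. Passing to the closure, we see that $m=0$, $w=0$ and $x=1$ on the support of $\mu$.

All Birkhoff sums of the nonnegative function $v(r)+\zeta(r)\psi(y,\tau)$ are at most $1$ along our orbits, because the lift of $r$ never reaches $1$. By continuity the same bound holds on $K$. So this function has integral zero, which gives $r=0$ and $(y,\infty)\in\mathcal G$ on the support of $\mu$. Thus $\mu$ is a $\phi^1$-invariant measure on the set
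$$
Y=\{y:(y,\infty)\in\mathcal G\}.
$$

A point $y\in Y\setminus\hat Z$ is a limit of points $\phi^\tau\iota(\xi)$ with $\xi\in C_k$, $\tau\le\tau_k+4$ and $\tau\to\infty$. Hence the backward orbit of $\phi^{-4}(y)$ stays in the suspension of the strips. Its itinerary is a limit of ever later pieces of words from the sets $\mathcal W_k$. Since $\ell_k\to\infty$, this itinerary contains at most one end of a block. So, far enough in the past, all its subwords are words of $Z$, and the backward orbit of $y$ converges to $\hat Z$.

By the Poincar\'e recurrence theorem, $\mu$ is carried by $\hat Z$. It is therefore the unique invariant measure of $\phi^1|_{\hat Z}$, which has entropy $h$. Since $K$ carries at least one invariant measure, this proves (i).
\end{proof}

\subsection{Irregular sets, level sets and intermediate entropies}

Theorem~\ref{thm:main} shows that within one homotopy class the irregular set can be as large as possible, under shadowing, or disappear completely.

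\begin{cor}\label{cor:irr}
Let $d$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[\upshape(1)]
\item Every smooth map $f$ homotopic to $f_0$ which has the shadowing property satisfies $\htop(f,I(f))=\htop(f)\ge\log4$.
\item Some smooth map $f$ homotopic to $f_0$ has $I(f)=\emptyset$. For this map each level set $R_\Phi(a)$ is either empty or equal to $M_d$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:Y} and from \cite{DOT}, where it is proved that for a continuous map with shadowing and positive entropy the irregular set has full entropy. The second holds for any uniquely ergodic map given by Theorem~\ref{thm:main}.
\end{proof}

The next corollary shows that the intermediate entropy property fails even below the homological bound, and even for a map which minimizes entropy in its class.

\begin{cor}\label{cor:int}
The entropies of uniquely ergodic smooth maps homotopic to $f_0$ fill exactly the interval $[\log4,\infty)$. In particular, there is a smooth map with $\htop(f)=\log\spr(f)>0$ which has no invariant measure of smaller entropy, and hence no periodic points.
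\end{cor}

\begin{proof}
Smooth maps of closed manifolds have finite entropy. The rest is Theorems~\ref{thm:Y} and~\ref{thm:main}, the last statement being the case $h=\log4$.
\end{proof}

\begin{rem}
The assumption $h\ge\log4$ enters the construction only through the size of the sets $W_\ell$. It gives the inequality $n_k\ge\tau_k+k$, which lets the horseshoe compute each control before it is needed. The number $4$ is used in Lemma~\ref{lem:model}, to remove the obstruction in $\pi_4(S^3)$. We have not tried to make the dimension small.
\end{rem}

\begin{rem}
Non-invertibility is used in an essential way twice: the map $F_0$ collapses a whole fibre onto a sphere, and the timer $r$ sends open sets of horseshoe coordinates into one orbit. The construction therefore does not decide whether a smooth diffeomorphism with $\spr(f)>1$ must have irregular points.
\end{rem}

\begin{thebibliography}{99}
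\bibitem{BS} L. Barreira, J. Schmeling, \textit{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. \textbf{116} (2000), 29--70.
\bibitem{Bow} R. Bowen, \textit{Periodic points and measures for Axiom A diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{154} (1971), 377--397.
\bibitem{DOT} Y. Dong, P. Oprocha, X. Tian, \textit{On the irregular points for systems with the shadowing property}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2108--2131.
\bibitem{FKOT} M. Fory\'s-Krawiec, J. Kupka, P. Oprocha, X. Tian, \textit{On entropy of $\Phi$-irregular and $\Phi$-level sets in maps with the shadowing property}, arXiv preprint, 2019.
\bibitem{Fr} J. Franks, \textit{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. \textbf{14}, Amer. Math. Soc., 1970, 61--93.
\bibitem{Hat} A. Hatcher, \textit{Algebraic topology}, Cambridge University Press, 2002.
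\bibitem{Her} M. R. Herman, \textit{Construction d'un diff\'eomorphisme minimal d'entropie topologique non nulle}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 65--76.
\bibitem{Kat} A. Katok, \textit{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.
\bibitem{Kr} W. Krieger, \textit{On unique ergodicity}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. II, 1972, 327--346.
\bibitem{Lee} J. M. Lee, \textit{Introduction to smooth manifolds}, 2nd ed., Springer, 2013.
\bibitem{LT} W. Lin, X. Tian, \textit{Realizing prescribed entropy functions by smooth diffeomorphisms of closed manifolds of dimension at least three}, preprint, 2026, arXiv:2608.15825.
\bibitem{Man} A. Manning, \textit{Topological entropy and the first homology group}, Lecture Notes in Math. \textbf{468}, Springer, 1975, 185--190.
\bibitem{MP} M. Misiurewicz, F. Przytycki, \textit{Topological entropy and degree of smooth mappings}, Bull. Acad. Polon. Sci. \textbf{25} (1977), 573--574.
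\bibitem{OAI} OpenAI, \textit{A $C^1$ counterexample to the entropy conjecture}, preprint, 2026, github.com/openai/math.
\bibitem{Ox} J. C. Oxtoby, \textit{Stepanoff flows on the torus}, Proc. Amer. Math. Soc. \textbf{4} (1953), 982--987.
\bibitem{Pugh} C. Pugh, \textit{On the entropy conjecture}, Lecture Notes in Math. \textbf{468}, Springer, 1975, 257--261.
\bibitem{Shub} M. Shub, \textit{Dynamical systems, filtrations and entropy}, Bull. Amer. Math. Soc. \textbf{80} (1974), 27--41.
\bibitem{Thom} D. J. Thompson, \textit{Irregular sets, the $\beta$-transformation and the almost specification property}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5395--5414.
\bibitem{Wal} P. Walters, \textit{An introduction to ergodic theory}, Springer, 1982.
\bibitem{Yom} Y. Yomdin, \textit{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987), 285--300.
\end{thebibliography}

\end{document}
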